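\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bmu}{\boldsymbol\mu}

\title{Powers of Hamilton cycles in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

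\begin{document}
\maketitle

\begin{abstract}
Garbe, Hladký and Piga characterized the graphons $W$ for which $\G(n,W)$ is asymptotically almost surely Hamiltonian, and conjectured an extension to the $k$-th power of a Hamilton cycle. We disprove the conjecture for every $k\ge2$ and extend their theorem to all $k$ in a corrected form. We impose three conditions on a tight component of $W$: aperiodicity, the absence of a peninsula, and a tail bound on a function $\tau$ which replaces the reciprocal of the degree. The tail $o(1/m)$ suffices for Hamilton cycles but not for their powers. We prove that $o(1/(m\log m))$ suffices, and that this is optimal. When the random graph grows vertex by vertex, we obtain an exact criterion for all $W$ and $k$: a fixed power of a path extends to the power of a Hamilton cycle for all large $n$ if and only if its component is aperiodic, has no peninsula, and has integrable $\tau$. For stochastic block models we answer the original question completely.
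\end{abstract}

\section{Introduction}

The $k$-th power of a cycle is obtained by joining all pairs of vertices at distance at most $k$. Spanning copies of this graph are a standard test of embedding methods. The minimum degree which forces one in a large graph was found by Komlós, Sárközy and Szemerédi~\cite{KSS98}. In the binomial random graph, the case $k=1$ goes back to Pósa~\cite{Posa} and to Komlós and Szemerédi~\cite{KS}, while the threshold for $k=2$ was determined much later by Kahn, Narayanan and Park~\cite{KNP}.

We study the inhomogeneous model of Lovász and Szegedy~\cite{LSz}. A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$ on an atomless standard probability space $(\Omega,\mu)$. It defines a random graph $G_\infty$ on $\N$ in two steps.
\begin{enumerate}[label=(GS\arabic*)]
\item Each vertex $v$ receives an independent \emph{type} $X_v$ with law $\mu$.
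\item Given the types, each pair $uv$ becomes an edge independently with probability $W(X_u,X_v)$.
\end{enumerate}
The subgraph $G_n$ induced on $[n]$ is the random graph $\G(n,W)$. A property holds \emph{a.a.s.}\ if its probability tends to~1, and \emph{eventually} if almost surely it holds for all large $n$. We write $\deg(x)=\int W(x,y)\,d\mu(y)$.

Hladký and Viswanathan~\cite{HV} determined when $G_n$ is a.a.s.\ connected; see~\cite{GKP} for a hitting time version. Garbe, Hladký and Piga then settled Hamiltonicity.

\begin{thm}[{\cite[Theorem 1.2 and Fact 4.1]{GHP}}]\label{thm:GHP}
$\G(n,W)$ is a.a.s.\ Hamiltonian if and only if
\begin{enumerate}[label=\upshape(H\arabic*)]
\item\label{H1} $\int_{S\times(\Omega\setminus S)}W>0$ whenever $0<\mu(S)<1$,
\item\label{H2} $\mu(\deg\le\alpha)=o(\alpha)$ as $\alpha\to0$, and
\item\label{H3} the constant $\frac12$ is the only $f:\Omega\to\{0,\frac12,1\}$ such that $\int f\le\frac12$ and $f(x)+f(y)\ge1$ almost everywhere on $\{W>0\}$.
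\end{enumerate}
\end{thm}

They call a violation of~\ref{H3} a peninsula. They conjectured~\cite[Conjecture 7.3]{GHP} that the theorem extends to $k$-th powers if~\ref{H3} is replaced as follows: the constant $\frac1{k+1}$ is the only $f:\Omega\to[0,1]$ with $\int f\le\frac1{k+1}$ whose sum is at least~1 on almost every $(k+1)$-clique of $W$.

This is false for every $k\ge2$. Join two disjoint copies of $K_{k+2}$ by one edge, and let $W$ be the blow-up of this graph with equal parts. Clearly~\ref{H1} and~\ref{H2} hold. Averaging over the cliques of each copy gives $\int f\ge\frac1{k+1}$, with equality only if almost all constraints are tight, which makes $f$ constant. But no edge between the two halves lies in a triangle, so the power of a cycle cannot meet both.

Thus connectivity has to be required of cliques. For finite graphs this is part of the Hamilton frameworks of Lang and Sanhueza-Matamala~\cite{LS}, which combine tight connectivity, fractional matchings and aperiodicity. Their theorem requires every vertex to be attached to a positive proportion of all cliques, whereas $G_n$ may have vertices of arbitrarily slowly growing degree. We shall see that such vertices behave differently for $k\ge2$ than for $k=1$.

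\subsection{Components, peninsulae and anchors}

Fix $k\ge1$ and put $r:=k+1$. A \emph{window} of a linear or cyclic sequence is a list of $r$ consecutive terms. A \emph{$k$-path} or \emph{$k$-cycle} is a linear or cyclic sequence of distinct vertices in which every window is a clique. So a Hamilton $k$-cycle is the $k$-th power of a Hamilton cycle. Let
\[
K:=\{\bx\in\Omega^r: W(x_i,x_j)>0\text{ for all }i\ne j\}.
\]

\begin{defi}
A set $C\subseteq K$ is \emph{closed} if for almost every $(x_0,\dots,x_r)$ with both windows in $K$, either both or neither lie in $C$. A \emph{component} is a closed set of positive measure which cannot be split into two such sets.
\begin{enumerate}[label=\upshape(\roman*)]
\item A component $C$ is \emph{aperiodic} if, for some $m>r$ coprime to $r$, the cyclic sequences in $\Omega^m$ with all windows in $C$ have positive measure.
\item A \emph{cover} of $C$ is a function $g:\Omega\to[-\infty,\infty)$ with $g(x_1)+\dots+g(x_r)\ge0$ for almost every $\bx\in C$. A \emph{peninsula} is a nonzero cover $g\in L^2(\Omega)$ with $\int g\le0$.
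\end{enumerate}
\end{defi}

Covers correspond to the functions $f$ above through $g=rf-1$, except that they may be unbounded. For $S\subseteq K$, an \emph{$S$-clique} is an ordered $r$-clique whose tuple of types lies in $S$. An \emph{$S$-path} is a $k$-path on at least $2r$ vertices whose first and last windows are $S$-cliques. If $C$ is a component, then almost surely all windows of all $C$-paths are $C$-cliques.

For $\ba,\bb\in K$ and $i\ge r$, let $\lambda_i(\ba,\bb)$ be the probability that $i$ new vertices, placed between two given cliques of types $\ba$ and $\bb$, complete a $k$-path. Let $G_m^x$ be $G_m$ with an additional vertex $0$ of type $x$.

\begin{defi}
A set $A\subseteq K$ of positive measure is an \emph{anchor}, with constant $\ell$, if $\max_{r\le i\le\ell}\lambda_i\ge1/\ell$ almost everywhere on $A^2$. Let $\tau_A(x)\in\N\cup\{\infty\}$ be the least $m$ such that, with probability at least $\frac12$, the vertex $0$ lies on an $A$-path in $G_m^x$. For $L\in\N$, define $\tau_{A,L}\ge\tau_A$ in the same way, allowing only paths with at most $L$ vertices in each interval $(2^i,2^{i+1}]$.
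\end{defi}

Every component contains an anchor (Lemma~\ref{lem:comp}), and always $\tau_A\ge1/(2\deg)$. For example, suppose that $W(x,y)\ge c\deg(x)\deg(y)>0$. Then $A=\{\deg\ge c'\}^r$ is an anchor for small $c'$, and both $\tau_A$ and $\tau_{A,2r}$ have order $1/\deg$.

\subsection{Main results}

A $k$-path \emph{extends in $G_n$} if it is a segment of a Hamilton $k$-cycle of $G_n$. A component $C$ is \emph{a.a.s.\ Hamiltonian} if, for each fixed sequence $P$ of vertices, the probability that $P$ is a $C$-path which does not extend in $G_n$ tends to~0. Since $G_\infty$ almost surely contains a $C$-path, this implies that $\G(n,W)$ a.a.s.\ contains the $k$-th power of a Hamilton cycle.

\begin{thm}\label{thm:main}
Suppose that $W$ is a graphon, $k\ge1$, $C$ is a component and $A\subseteq C$ is an anchor. Consider the conditions
\begin{enumerate}[label=\upshape(\Roman*)]
\item\label{I} $C$ is aperiodic,
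\item\label{II} $C$ has no peninsula,
\end{enumerate}
and the tail conditions
\begin{enumerate}[label=\upshape(T\arabic*)]
\item\label{T1} $\int\tau_A<\infty$,
\item\label{T2} $\mu(\tau_A>m)=o\bigl(1/(m\log m)\bigr)$,
\item\label{T3} $\mu(\tau_{A,L}>m)=o(1/m)$ for some $L$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=\upshape(\Alph*)]
\item\label{weak} If \ref{I}, \ref{II} and at least one of \ref{T1}--\ref{T3} hold, then $C$ is a.a.s.\ Hamiltonian. Conversely, if $C$ is a.a.s.\ Hamiltonian, then \ref{I} and \ref{II} hold and $\mu(\tau_A>m)=o(1/m)$.
\item\label{strong} If \ref{I}, \ref{II} and \ref{T1} hold, then almost surely every $C$-path extends in $G_n$ for all large $n$. If one of them fails, then almost surely no $C$-path does.
\end{enumerate}
\end{thm}

The case $k=1$ contains the substantial direction of Theorem~\ref{thm:GHP} and adds a strong law to it.

\begin{cor}\label{cor:one}
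Let $k=1$. If \ref{H1}--\ref{H3} hold, then $K$ is an a.a.s.\ Hamiltonian component. Moreover, $G_n$ is eventually Hamiltonian if and only if \ref{H1} and \ref{H3} hold and $\int1/\deg<\infty$.
\end{cor}

One would like the necessary conditions in part~\ref{weak} to be sufficient. One would also like them to follow from the mere existence of a Hamilton $k$-cycle, with no prescribed path. Both statements fail for $k\ge2$. In particular, \ref{T2} is optimal.

\begin{thm}\label{thm:sharp}
Let $k\ge2$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{sharpa} There are $W$, $C$ and $A$ satisfying \ref{I}, \ref{II} and $\mu(\tau_A>m)=O\bigl(1/(m\log m)\bigr)$ such that $G_n$ a.a.s.\ has no Hamilton $k$-cycle.
\item\label{sharpb} There is a graphon for which $G_n$ eventually has a Hamilton $k$-cycle, although every component avoids a set of types of positive measure.
\end{enumerate}
\end{thm}

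For stochastic block models we can dispense with the prescribed path. Suppose that $\Omega=S_1\sqcup\dots\sqcup S_q$, that $\bmu:=(\mu(S_i))_i$ has positive entries, and that $W$ is constant on each $S_i\times S_j$. The \emph{cone} of a component $C$ is the convex cone in $\R^q$ generated by the vectors $e_{i_1}+\dots+e_{i_r}$ with $S_{i_1}\times\dots\times S_{i_r}\subseteq C$. For $k=1$, such cones appear in~\cite{BCB,Chen}.

\begin{thm}\label{thm:step}
For such $W$ and every $k\ge1$, the graph $\G(n,W)$ a.a.s.\ has a Hamilton $k$-cycle if and only if $\bmu$ is an interior point of the union of the cones of the aperiodic components.
\end{thm}

We now prove the negative assertions of Theorem~\ref{thm:main} and outline the rest.

\subsubsection{Necessity of conditions \ref{I} and \ref{II}}\label{sec:nec1}

Let $\cE_n$ be the event that $G_n$ has a Hamilton $k$-cycle whose windows are $C$-cliques, and that each vertex of $G_n$ lies on an $A$-path in $G_{2n}$.

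Suppose that a $C$-path extends in $G_n$, and that it begins with the disjoint cliques $\bu,\bu'$. Cutting the cycle between them gives a spanning $k$-path from $\bu'$ to $\bu$. By Lemma~\ref{lem:comp}, given the types of $\bu$ and $\bu'$, a bounded number of new vertices has a positive probability of prolonging such a path at both ends to an $A$-path. The interval $(n,2n]$ offers linearly many independent attempts, so eventually one succeeds.

Hence $\cE_n$ holds a.a.s.\ if $C$ is a.a.s.\ Hamiltonian. If with positive probability some $C$-path extends in $G_n$ for all large $n$, then this has probability one by the zero--one law of Section~\ref{sec:prob}. In that case $\cE_n$ holds eventually, and so also a.a.s.

Assume that $\cE_n$ holds a.a.s. Taking $n\equiv1\pmod r$ gives~\ref{I}. If $g$ is a cover of $C$, then summing over the windows of the cycle gives $\sum_{v\le n}g(X_v)\ge0$. For a peninsula this has probability at most $\frac12+o(1)$, by the law of large numbers or the central limit theorem. This gives~\ref{II}.

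\subsubsection{Necessity of the tail conditions}\label{sec:nec2}

Let $J$ be a finite set of vertices, and let $m_v\ge v$ for $v\in J$. Let $T_v$ be the event $\tau_A(X_v)\ge m_v$, and let $F_v$ be the event that $v$ lies on no $A$-path in $G_{m_v}$. Put $t:=\sum_{v\in J}\Prob[T_v]$. We claim that
\begin{equation}\label{eq:bonf}
\Prob\Bigl[\bigcup_{v\in J}F_v\Bigr]\ge\min\{t/4,1/16\}.
\end{equation}
We have $\Prob[F_v\cap T_v]\ge\Prob[T_v]/2$, and the $T_v$ are independent. If $t\le\frac12$, Bonferroni's inequality gives the lower bound $t/2-t^2/2\ge t/4$. Otherwise either one term of $t$ is at least $\frac14$, or some subsum lies in $[\frac14,\frac12]$. This proves~\eqref{eq:bonf}.

If $\cE_n$ holds a.a.s., take $J=[n]$ and $m_v=2n$ to get $n\mu(\tau_A\ge2n)\to0$. If $\cE_n$ holds eventually, take $m_v=2v$ and $J=[n_0,n_1]$, with $n_0$ large and $n_1\to\infty$. This gives $\sum_v\mu(\tau_A\ge2v)<\infty$, which is~\ref{T1}.

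\subsubsection{Outline of the proof}

As in~\cite{GHP}, we cover the difficult vertices first and finish with the absorption method of Rödl, Ruciński and Szemerédi~\cite{RRS}. The main new problem is that a vertex of type $x$ may need a path of length comparable to $\tau_A(x)$ to reach the anchor. These lengths can add up to more than $n$. In Section~\ref{sec:exc} we show that vertices with $\tau_A\le n^{1/(r+3)}$ can share their paths, at a bounded cost per vertex. The remaining $\Theta(\log n)$ dyadic scales account for the logarithm in~\ref{T2}.

Section~\ref{sec:frac} derives an almost spanning path system from~\ref{II}, and Section~\ref{sec:abs} derives absorbers from~\ref{I}. We assemble the cycle in Section~\ref{sec:proof}. Corollary~\ref{cor:one} and Theorem~\ref{thm:step} are proved in Section~\ref{sec:special}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:constr}.

\section{Preliminaries}

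All sets and functions are measurable, and null sets are ignored unless density points are involved. We write $g^\pm=\max\{\pm g,0\}$. A \emph{progression} is an infinite arithmetic progression in $\N$.

\subsection{Graphs}

\begin{lem}\label{lem:prune}
Let $U_1,\dots,U_r$ be nonempty finite vertex sets, not necessarily disjoint. Let $H\subseteq U_1\times\dots\times U_r$ be a set of ordered cliques with $|H|\ge rs\sum_i\prod_{j\ne i}|U_j|$. Then some concatenation of $s$ members of $H$ is a $k$-path.
\end{lem}
\begin{proof}
A \emph{line} of the product is obtained by fixing all coordinates but one. While some line contains between $1$ and $rs-1$ members of $H$, delete them. Each line is emptied at most once, so some tuples survive. Start from one of them and replace its coordinates in cyclic order by unused vertices, staying among the survivors. This is possible until $rs$ vertices are used, and they form the required path.
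\end{proof}

\subsection{Probability theory}\label{sec:prob}

By Chernoff's bound, a sum of independent indicators with mean $a$ is at most $a/2$ with probability at most $e^{-a/8}$. McDiarmid's inequality~\cite{McD} concerns a function of independent variables which changes by at most $c_i$ when the $i$-th variable changes. It deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/\sum c_i^2)$.

We also use the following zero--one law: an event about $G_\infty$ and its types which is invariant under finite permutations of $\N$ has probability $0$ or $1$. Indeed, as in the Hewitt--Savage theorem, it can be approximated by an event depending on $[n]$, and equally well by the independent copy of that event on $(n,2n]$.

\subsection{Graphons}

Take $\Omega=[0,1)$. For $S\subseteq\Omega^m$, let $S^\circ$ be the set of points at which $S$ has density~1 along dyadic cubes. It differs from $S$ by a null set. To \emph{perturb} a finite sequence of types, replace its terms by independent uniform points of the dyadic intervals of length $2^{-j}$ containing them. A subtuple in $S^\circ$ then lands in $S$ with probability tending to~1 as $j\to\infty$, even if it has repeated entries. This use of density points is familiar from removal lemmas; see~\cite{Pet}.

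\begin{lem}\label{lem:comp}
The set $K$ is a disjoint union of countably many components. Each component $C$ is invariant under cyclic shifts of the coordinates and contains an anchor. For every anchor $A\subseteq C$ there are anchors $A\subseteq A_1\subseteq A_2\subseteq\cdots$ with union $C$.
\end{lem}
\begin{proof}
Call $D\subseteq K$ \emph{forward closed} if almost every $(x_0,\dots,x_r)$ with first window in $D$ and second in $K$ has its second window in $D$. By perturbation, the same then holds for $D^\circ$ and $K^\circ$ without exceptions. Taking $x_r=x_0$ shows that $D^\circ$ is invariant under cyclic shifts. If $(x_1,\dots,x_r)\in D^\circ$ and $(x_0,\dots,x_k)\in K^\circ$, then $D^\circ$ contains in turn $(x_r,x_1,\dots,x_k)$, $(x_1,\dots,x_k,x_0)$ and $(x_0,\dots,x_k)$. So forward closed sets are closed and shift invariant.

Let $D$ be closed and of positive measure. For small $\theta>0$, the shift invariant set $D_\theta$ of those $\bx\in D$ with $W(x_i,x_j)\ge\theta$ for all $i\ne j$ has positive measure. Take a cube $B$ in which it has density at least $1-\frac1{10r}$. For independent uniform $\ba,\by\in B$, all windows of $\ba\by$ and $\by\ba$ lie in $D_\theta$ with probability at least $\frac45$. So the set $A$ of those $\ba$ for which this holds for at least two thirds of all $\by\in B$ has positive measure. On $A^2$ we have $\lambda_r\ge\frac13\mu^r(B)\theta^{3r^2}$, so $A\subseteq D$ is an anchor.

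The closed sets form a $\sigma$-algebra on $K$, and none of them splits an anchor. Hence a closed set of least measure containing $A$ is a component inside $D$. The first two assertions follow by exhaustion.

Now let $A\subseteq C$ be any anchor. For $i\ge r$, let $p_i(\bx)$ be the probability that $i$ new vertices placed before a clique of type $\bx$ give a $k$-path beginning with an $A$-clique. Since
\[
p_{i+1}(x_1,\dots,x_r)=\int p_i(x_0,\dots,x_k)\prod_{j=1}^kW(x_0,x_j)\,d\mu(x_0),
\]
the set of $\bx\in K$ with some $p_i(\bx)>0$ is forward closed. It contains $A$, and hence $C$. By symmetry the same holds for the probabilities $p_i'$ of paths from $\bx$ to an $A$-clique. Let $A_j$ consist of those $\bx\in C$ for which $\max_{i\le j}p_i(\bx)$ and $\max_{i\le j}p'_i(\bx)$ are both at least $1/j$. These sets increase to $C$ and contain $A$ for large $j$. They are anchors, since we can go from one tuple to $A$, then from $A$ to $A$, and then to the other tuple.
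\end{proof}

\begin{lem}\label{lem:link}
For an anchor $A$ with constant $\ell$ and a progression $R$, there is $\beta>0$ such that the following holds eventually. For any disjoint $A$-cliques $\bu,\bu'$ of $G_n$ and any set $F$ of at most $\beta n$ vertices, there is a $k$-path $\bu\mathbf w\bu'$ in which $\mathbf w$ consists of at most $\ell$ vertices of $(R\cap[n])\setminus F$.
\end{lem}
\begin{proof}
Fix $\bu,\bu'$ and their types. Each of $\Omega(n)$ disjoint $\ell$-sets of other vertices of $R\cap[n]$ contains a suitable $\mathbf w$ with probability at least $1/\ell$, independently. So for small $\beta$, more than $\beta n$ of them do, except with probability $e^{-\Omega(n)}$. Apply a union bound and the Borel--Cantelli lemma.
\end{proof}

\subsection{Functional analysis}

The next lemma adapts the weak* argument of~\cite{DH} and~\cite[Proposition 4.2]{GHP} to unbounded functions.

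\begin{lem}\label{lem:weak}
Let $D\subseteq\Omega^r$, and let $g_j:\Omega\to\R$ satisfy $\sup_j\int g_j^+<\infty$ and $\mu^r\{\bx\in D:\sum_ig_j(x_i)<0\}\to0$. After passing to a subsequence, there is a cover $g$ of $D$ with $\inf_jg_j\le g\le\sup_jg_j$ and
\[
\int g^+\le\liminf_j\int g_j^+,\qquad \int g^-\ge\limsup_j\int\min\{g_j^-,T\}\quad\text{for every }T>0.
\]
\end{lem}
\begin{proof}
By the Banach--Alaoglu theorem we may assume that, for each rational $t$, the indicators of $\{g_j\le t\}$ converge weak* to some $a_t:\Omega\to[0,1]$. Put $g(x):=\inf\{t\in\mathbb Q:a_t(x)>0\}$. The pointwise bounds are immediate. We have $\mu(g\le t)\ge\int a_t$ for rational $t$. By right continuity, $\mu(g\le t)\ge\limsup_j\mu(g_j\le t)$ for all real $t$. Integrating over $t$ and using Fatou's lemma gives both inequalities.

Let $t_1,\dots,t_r$ be rationals with negative sum. Approximating $D$ by finite unions of boxes, we get
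\[
\int_D\prod_ia_{t_i}(x_i)=\lim_j\mu^r\{\bx\in D:g_j(x_i)\le t_i\text{ for all }i\}=0.
\]
If $\sum_ig(x_i)<0$, then one of these countably many products is positive at $\bx$. So $g$ is a cover.
\end{proof}

\section{Incorporating exceptional vertices into a path system}\label{sec:exc}

Fix a component $C$ and an anchor $A\subseteq C$. For $\sigma:\Omega\to\{2,4,8,\dots\}$ put $\pi_s:=s\,\mu(\sigma\ge s)$, where $s$ ranges over the powers of two. We call $\sigma$ a \emph{level function} if $\sigma\ge\tau_A$ and one of the following holds:
\[
\text{(L1) }\sum_s\pi_s<\infty;\qquad
\text{(L2) }\pi_s=o(1/\log s);\qquad
\text{(L3) }\pi_s=o(1)\text{ and }\sigma\ge\tau_{A,L}.
\]
In each case $\pi_s\to0$. The \emph{level} of a vertex $v$ is $\sigma_v:=\sigma(X_v)$.

\begin{prop}\label{prop:exc}
Suppose that $\sigma$ is a level function, $R$ is a progression and $M$ is sufficiently large. The following holds eventually in case {\upshape(L1)}, and a.a.s.\ in cases {\upshape(L2)} and {\upshape(L3)}. Every set $Z\subseteq[n]$ of vertices of level greater than $M$ is covered by at most $|Z|$ disjoint $A$-paths of $G_n$ with all vertices in $Z\cup R$.
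\end{prop}

A set $S\not\ni v$ \emph{serves} $v$ if $v$ lies on an $A$-path within $S\cup\{v\}$. We first prove the deterministic lemma which lets many vertices share one path.

\begin{lem}\label{lem:batch}
Let $s\ge2$, and let $Z$ and $U$ be disjoint vertex sets with $|Z|=b_s:=8r^3s^r$ and $N:=|U|\ge8r^3s^{r+1}$. Suppose that each $v\in Z$ is served by at least a quarter of the $s$-subsets of $U$. Then $Z\cup U$ contains an $A$-path with at most $(r+2)s$ vertices, at least $s$ of which lie in $Z$.
\end{lem}
\begin{proof}
Consider the ordered $r$-tuples $e$ formed by one vertex $v\in Z$ and $k$ distinct vertices of $U$. Call $e$ \emph{flexible} if, for each $F\subseteq U\setminus e$ with $|F|\le(r+1)s$, it is a window of an $A$-path on at most $s+1$ vertices of $(U\setminus F)\cup\{v\}$. For every other tuple fix a set $F_e$ which violates this.

Suppose that an $s$-set $S$ serves $v$, and take a window $e\ni v$ of the corresponding path. Either $e$ is flexible or $S$ meets $F_e$. So if $v$ lies in $f_v$ flexible tuples, a union bound for a random $S$ gives
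\[
\tfrac14\le f_v(s/N)^k+rN^k\cdot(r+1)s\cdot(s/N)^{k+1}\le f_v(s/N)^k+\tfrac18 .
\]
Hence at least $|Z|N^k/(8rs^k)=r^2sN^k$ flexible tuples have their vertex from $Z$ in the same position. The corresponding product has at most $rN^k$ lines. By Lemma~\ref{lem:prune}, some $s$ flexible tuples concatenate to a $k$-path.

Apply the flexibility of the first tuple, with $F$ the set of the other vertices of this path in $U$. This prolongs the path backwards, by at most $s$ vertices, so that it starts with an $A$-clique. Then prolong it forwards from the last tuple in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
Split $R$ into two progressions $R'$ and $R''$. For each power of two $s$, cut $R'$ into consecutive \emph{$s$-blocks} of $s$ elements, starting from its first element. In case (L3) we strengthen the notion of serving: the path must be as in the definition of $\tau_{A,L}$ when $S$ is relabelled $1,2,\dots$ in increasing order. Given $X_v$, any fixed set of $\sigma_v$ other vertices serves $v$ with probability at least $\frac12$. These events are independent for disjoint sets.

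\begin{claim}\label{cl:blocks}
There is $\beta=\beta(R)>0$ such that a.a.s., and eventually in case {\upshape(L1)}, each $v\le n$ is served by at least $\beta n/\sigma_v$ of the $\sigma_v$-blocks in $[n]$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:blocks}]
For small $\beta$, Chernoff's bound shows that a vertex of level $s$ is served by fewer than $2\beta n/s$ blocks in $[n]$ with probability at most $\beta^{-1}e^{-\beta n/s}$. So the expected number of such vertices in $[2n]$ is at most
\[
\frac2\beta\sum_s\pi_s\,\frac ns\,e^{-\beta n/s}.
\]
The sum of $ye^{-\beta y}$ over a geometric sequence with ratio $2$ is bounded in terms of $\beta$. Hence the displayed quantity tends to $0$, and its sum over all powers of two $n$ is $O(\sum_s\pi_s)$. If there is no such vertex, the assertion holds for all graph orders between $n$ and $2n$. The claim follows from Markov's inequality and the Borel--Cantelli lemma.
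\end{proof}

\begin{claim}\label{cl:count}
Let $\eta>0$ and let $M$ be large. A.a.s., for every $s>M$, the number $N_s$ of vertices of level $s$ in $[n]$ is at most $\eta n/s$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:count}]
We may assume that $\pi_s\le\eta/2$ for $s>M$. The bound fails with probability at most $4\pi_ss/(\eta^2n)$ for $s\le n$, by Chebyshev's inequality, and at most $\pi_sn/s$ for $s>n$. These probabilities sum to $o(1)$.
\end{proof}

Consider the following greedy procedure. Go through $Z$ in order of nonincreasing level, skipping vertices which are already covered. For a vertex $v$ of level $s$, choose an $s$-block which serves $v$ and is disjoint from all earlier paths, and add the corresponding path. By Claim~\ref{cl:blocks}, this is possible if the earlier paths meet fewer than $\beta n/s$ of the $s$-blocks. The path of a vertex of level $t\ge s$ meets at most $1+t/s\le2t/s$ of them.

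\emph{Case (L1).} The procedure succeeds if $\sum_{v\in Z}\sigma_v<\beta n/2$. Since $\sigma$ is integrable and $M$ is large, this holds eventually by the strong law of large numbers.

\emph{Case (L3).} The path of a vertex of level $2^is$ now meets at most $2+Li$ of the $s$-blocks. Indeed, apart from that vertex, it has at most $Li$ vertices outside the first $s$-block of its own block. By Claim~\ref{cl:count}, the number of blocks met is at most $\sum_{i\ge0}(2+Li)\eta n/(2^is)$. This is less than $\beta n/s$ for small $\eta$.

\emph{Case (L2).} Put $s^*:=n^{1/(r+3)}$. A.a.s.\ no vertex of $G_n$ has level above $n$. The expected sum of the levels lying in $(s^*,n]$ is at most $n\sum_{s^*<s\le n}\pi_s=o(n)$. So a.a.s.\ the greedy procedure covers all vertices of $Z$ of level above $s^*$.

We cover the rest using $R''$. Let $N:=|R''\cap[n]|$. Given the type of a vertex $v$ of level $s\le s^*$, the proportion of $s$-subsets of $R''\cap[n]$ serving $v$ has mean at least $\frac12-o(1)$. Changing the type and the edges of one other vertex changes it by at most $s/N$. By McDiarmid's inequality it is at least $\frac13$, except with probability $e^{-\Omega(n/s^2)}$. So a.a.s.\ this holds for all such $v$.

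Treat the levels $s\le s^*$ in decreasing order. While at least $b_s$ vertices of $Z$ of level $s$ are uncovered, apply Lemma~\ref{lem:batch} to $b_s$ of them and to the other unused vertices of $R''\cap[n]$. Cover each remaining vertex of level $s$ using an unused serving $s$-set.

To justify these steps, let $F$ be the set of vertices of $R''$ which are used or are currently being treated. By Claim~\ref{cl:count}, for small $\eta$,
\[
|F|\le(r+2)\sum_{t\ge s}N_t+\sum_{t\le s^*}(t+2)b_t\le\frac{2(r+2)\eta n}s+O\bigl((s^*)^{r+1}\bigr)\le\frac N{12s}.
\]
Thus at most a twelfth of the $s$-subsets meet $F$, and each vertex being treated is served by at least a quarter of those avoiding $F$. Also $N-|F|\ge8r^3s^{r+1}$, so the lemma applies.

In every case each path covers a new vertex of $Z$, so there are at most $|Z|$ paths.
\end{proof}

\section{Covers and an almost spanning path system}\label{sec:frac}

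In this section $C$ has no peninsula and $\sigma$ is a level function. Put $\Omega_M:=\{\sigma\le M\}$. Let $W_M$ agree with $W$ on $\Omega_M^2$ and vanish elsewhere.

If $A'$ is an anchor with constant $\ell$, then for large $M$ the set $A'\cap\Omega_M^r$ is an anchor of $W_M$. Indeed, the relevant probabilities $\lambda_i$ decrease by at most $\ell\mu(\sigma>M)$. Let $C_M$ be the component of $W_M$ containing $A\cap\Omega_M^r$. Applying this observation to the anchors from Lemma~\ref{lem:comp} gives
\begin{equation}\label{eq:CM}
\mu^r(C\setminus C_M)\to0\qquad\text{as }M\to\infty.
\end{equation}

\subsection{Covers of the truncated component}

\begin{prop}\label{prop:robust}
There is $\eps\in(0,\frac12)$ such that for all large $M$, every bounded cover $g$ of $C_M$ which vanishes outside $\Omega_M$ satisfies $\int g^-\le(1-\eps)\int g^+$.
\end{prop}
\begin{proof}
We first bound the negative tail of a cover by its positive tail. Let $g$ be either a cover of $C$, or a cover of $C_M$ vanishing outside $\Omega_M$, where $M\mu(\sigma>M)\le\frac14$. Assume that $\int g^+\le2$. For $t>0$ put $u:=\mu(g\ge t/k)\le2k/t$.

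For almost every $x$ with $g(x)\le-t$, an $A$-path through a vertex of type $x$ must contain a type with $g\ge t/k$ or, in the second case, a type outside $\Omega_M$. A sample of $\sigma(x)$ vertices contains such a path with probability at least $\frac12$. In the second case $\sigma(x)\le M$, so in both cases $\sigma(x)u\ge\frac14$. Therefore
\[
\mu(g\le-t)\le\delta(t)\,\mu(g\ge t/k),\qquad\text{where }\delta(t):=4\sup_{y\ge t/(8k)}y\,\mu(\sigma\ge y).
\]
The function $\delta$ is bounded, nonincreasing, and tends to $0$. Integration gives
\begin{equation}\label{eq:tail}
\int(g+t)^-\le k\,\delta(t)\int(g-t/k)^+\qquad\text{for all }t\ge0 .
\end{equation}

Suppose that the proposition fails. Then there are $M_j\to\infty$ and bounded covers $g_j$ of $C_{M_j}$, vanishing outside $\Omega_{M_j}$, with $\int g_j^-=1$ and $\int g_j^+\le1+1/j$. By~\eqref{eq:tail} we have $\int\min\{g_j^-,T\}\ge1-2k\delta(T)$. So~\eqref{eq:CM} and Lemma~\ref{lem:weak} give a cover $g$ of $C$ with $\int g^+\le1\le\int g^-$. It is integrable by~\eqref{eq:tail}, it is nonzero, and $\int g\le0$. We show that $g\in L^2$, which is a contradiction.

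For $t>0$ put $g_t:=\max\{-t,\min\{g,kt\}\}$. This is a cover, since a coordinate with value $kt$ compensates for the other $k$, and otherwise no value has been lowered. It is bounded and nonzero, so $\int g_t>0$. Write $\Phi(y):=\int(g-y)^+$. Since $\int g_t=\int g+\int(g+t)^--\Phi(kt)$, we obtain
\[
\Phi(kt)<\int(g+t)^-\le k\,\delta(t)\,\Phi(t/k).
\]
Hence $\Phi(r^2y)\le\Phi(k^2y)\le r^{-4}\Phi(y)$ for all large $y$, so $\Phi(y)=O(y^{-2})$. Together with~\eqref{eq:tail} this shows that $\int g^2=2\int_0^\infty\bigl(\Phi(t)+\int(g+t)^-\bigr)\,dt$ is finite.
\end{proof}

\subsection{From covers to paths}

Let $V_M$ be the set of vertices of $G_n$ of level at most $M$.

\begin{prop}\label{prop:bulk}
Let $\eps$ and $M$ be as in Proposition~\ref{prop:robust}, and let $\gamma\in(0,1)$. There is an anchor $A'\supseteq A\cap\Omega_M^r$ of $W_M$ with the following property. Let $m\ge2$, and let $R\subseteq\N$ have density less than $\eps$. Eventually, every $U$ with $V_M\setminus R\subseteq U\subseteq V_M$ contains disjoint $A'$-paths on $rm$ vertices each which cover all but at most $\gamma n$ vertices of $U$.
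\end{prop}
\begin{proof}
Put $\eta:=\gamma/4$. Take anchors $A_i\supseteq A\cap\Omega_M^r$ of $W_M$ increasing to $C_M$. Let $D_i$ be the set of $\bx\in A_i$ with $\prod_{a<b}W(x_a,x_b)\ge1/i$. Partition $\Omega_M$ into $q_i$ \emph{cells} of equal measure. A product of $r$ distinct cells is a \emph{full box} if $D_i$ has density at least $1-\eta^r/2$ in it. By the Lebesgue density theorem we can choose the partition so that the full boxes cover $D_i$ up to measure $1/i$.

\begin{claim}\label{cl:LP}
For some $i$ the following holds. For all cell weights $w(I)\in[1-\eps,1]$ there are weights $y_B\ge0$ on the full boxes such that $\sum_{B\ni I}y_B\le w(I)$ for each cell $I$, and $r\sum_By_B\ge\sum_Iw(I)-\eta q_i$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:LP}]
Suppose not. For each $i$, LP duality gives weights $w_i$ and a $[0,1]$-valued function $f_i$ on the cells, with sum at least $1$ on each full box, such that $\sum_Iw_i(I)(rf_i(I)-1)<-\eta q_i$. Let $g_i$ equal $rf_i-1$ on $\Omega_M$ and $0$ elsewhere. Then
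\[
(1-\eps)\int g_i^+-\int g_i^-\le-\eta\,\mu(\Omega_M).
\]
Lemma~\ref{lem:weak} gives a bounded cover of $C_M$ which vanishes outside $\Omega_M$ and satisfies the same inequality. This contradicts Proposition~\ref{prop:robust}.
\end{proof}

Fix this $i$, and put $A':=A_i$ and $\nu:=\mu(\Omega_M)n/q_i$. Identify a cell with the set of vertices of $G_n$ whose types it contains. McDiarmid's inequality and the Borel--Cantelli lemma show that eventually:
\begin{itemize}
\item each cell has $(1+o(1))\nu$ vertices, and at least $(1-\eps)\nu$ of them lie outside $R$;
\item in each full box, at most $(\eta^r/2+o(1))\nu^r$ vertex tuples have types outside $D_i$.
\end{itemize}
Condition on such types, and take subsets of size at least $\eta\nu$ in the $r$ cells of a full box. The expected number of $D_i$-cliques in their product is $\Omega(n^r)$, and one edge affects at most $n^{r-2}$ of them. So there are $\Omega(n^r)$ such cliques, except with probability $e^{-\Omega(n^2)}$. Eventually this holds for all of the $2^{O(n)}$ choices. By Lemma~\ref{lem:prune}, any such subsets then contain an $A'$-path with $m$ vertices in each.

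Given $U$, apply Claim~\ref{cl:LP} with $w(I):=\min\{1,|U\cap I|/\nu\}$. For each full box $B$, greedily take $\lfloor(1-2\eta)y_B\nu/m\rfloor$ such paths within $U$. This is possible because each cell always retains at least $2\eta w(I)\nu\ge\eta\nu$ unused vertices of $U$. At most $3\eta n+o(n)$ vertices of $U$ remain.
\end{proof}

\section{Absorption}\label{sec:abs}

We obtain absorbers from a lattice argument, in the spirit of~\cite{KM,LS}. Let $\cC$ be a set of $r$-tuples which is invariant under cyclic shifts. A \emph{tour} is a cyclic sequence of length at least $r$, with repetitions allowed, all of whose windows lie in $\cC$. Its \emph{vector} records how often each element occurs. Each member of $\cC$ is itself a tour. Two tours $\ba\bu$ and $\ba\bu'$ with a common window $\ba$ can be \emph{spliced} to form $\ba\bu\ba\bu'$. This tour has the windows of both, and its vector is the sum of theirs.

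\begin{lem}\label{lem:lattice}
Suppose that any two members of $\cC$ are windows of a common tour, and that some tour has length coprime to $r$. Let $\ba\in\cC$, and let $v$ occur in a member of $\cC$. Then there are two tours through $\ba$ whose vectors differ by the unit vector $e_v$.
\end{lem}
\begin{proof}
By splicing, the differences of vectors of tours through $\ba$ form a group $\Lambda$, which contains the vector of every tour. If both windows of $(u_0,\dots,u_r)$ lie in $\cC$, subtracting their vectors gives $e_{u_0}\equiv e_{u_r}\pmod\Lambda$. So on a tour of length $m$ coprime to $r$, all unit vectors are congruent to a single $z$. As $rz\equiv mz\equiv0$, we get $z\equiv0$. Now follow a tour from a window of this one to a member of $\cC$ containing $v$. All unit vectors along it are congruent to $0$, so $e_v\in\Lambda$.
\end{proof}

An \emph{absorber} for a vertex $v$ is an $A$-path $Q$ avoiding $v$ such that $V(Q)\cup\{v\}$ spans a $k$-path with the same first and last windows as $Q$. Let $\rho_i(x)$ be the probability that $(1,\dots,i)$ is an absorber for $0$ in $G_i^x$.

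\begin{lem}\label{lem:abs}
Suppose that $C$ is aperiodic and $\tau_A<\infty$ almost everywhere. Then for almost every $x$ there is $i$ with $\rho_i(x)>0$.
\end{lem}
\begin{proof}
Suppose that the set $S$ on which all $\rho_i$ vanish has positive measure. By Lemmas~\ref{lem:comp} and~\ref{lem:link}, the set $\cC$ of $C$-cliques of $G_\infty$ almost surely satisfies the hypotheses of Lemma~\ref{lem:lattice}; overlapping cliques are joined through a third one. Almost surely all $C$-cliques have types in $C^\circ$, and some $C$-clique $\ba$ has type in $A^\circ$. With positive probability some vertex $v$ with $X_v\in S^\circ$ lies in a $C$-clique. Fix such an outcome.

Lemma~\ref{lem:lattice} gives tours $\ba\bu$ and $\ba\bu'$, where $\bu'$ is a rearrangement of $\bu$ with one extra copy of $v$. Let $i$ be the length of $\ba\bu\ba$, and perturb the sequence of types of $v\ba\bu\ba$ to obtain $(y_0,\dots,y_i)$. Match the terms of $\bu'$ with those of $v\bu$. For a fine perturbation, with positive probability $y_0\in S$, both copies of $\ba$ land in $A$, and all windows of the orderings $\ba\bu\ba$ and $\ba\bu'\ba$ land in $K$. For such types, all edges needed for an absorber have positive probability. The law of $(y_0,\dots,y_i)$ is absolutely continuous, so $\int_S\rho_i>0$, a contradiction.
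\end{proof}

\section{Proof of the main part of Theorem~\ref{thm:main}}\label{sec:proof}

Assume \ref{I}, \ref{II} and one of \ref{T1}--\ref{T3}. Write $\tau:=\tau_{A,L}$ under~\ref{T3} and $\tau:=\tau_A$ otherwise. By Lemma~\ref{lem:abs} there is an increasing integer function $h$ such that
\[
Y_s:=\Bigl\{x:\max_{i\le h(s)}\rho_i(x)\ge1/h(s)\Bigr\}
\]
has measure at least $1-s^{-2}$. Let $\sigma(x)$ be the least $s\in\{2,4,\dots\}$ with $\tau(x)\le s$ and $x\in Y_s$. Then $\mu(\sigma>s)\le\mu(\tau>s)+s^{-2}$. So $\sigma$ is a level function satisfying (L1), (L2) or (L3), respectively.

Fix a sequence $P$ of vertices and work on the event that it is a $C$-path. We show that $P$ extends in $G_n$. All statements below hold eventually, except that Step~2 holds only a.a.s.\ under~\ref{T2} or~\ref{T3}. As there are countably many $P$, this proves both parts of the theorem.

Take $\eps$ from Proposition~\ref{prop:robust}. Choose disjoint progressions $R_1,\dots,R_5$ avoiding $P$, of total density less than $\eps$. Let $\ell$ be the constant of $A$, and take $\beta<1$ from Lemma~\ref{lem:link} for $A$ and $R_4$. Choose a power of two $M$ so large that Propositions~\ref{prop:exc} (for $R_3$) and~\ref{prop:robust} apply and $\mu(\sigma>M)<\beta/(10\ell)$. Vertices of level above $M$ are \emph{exceptional}. There are at most $\beta n/(10\ell)$ of them in $G_n$. Put $h:=h(M)$, $\gamma:=\beta/(30\ell h^2)$ and $A_0:=A\cap\Omega_M^r$.

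\subsubsection*{Step 1: Finding absorbers}
In $R_2\cap[n]$ fix $\lfloor\beta n/(10\ell h)\rfloor$ disjoint groups, each consisting of disjoint sequences of lengths $1,\dots,h$, if there is room for them. Otherwise take as many groups as fit. Their number is linear in $n$, and we decrease the constant $\gamma$, if necessary, so that it is at least $2h\gamma n$. Keep those sequences which are $A$-paths; there are at most $\beta n/(10\ell)$ of them.

Given the type of a nonexceptional vertex $v$, each group avoiding $v$ contains an absorber for $v$ with probability at least $1/h$, independently. By Chernoff's bound and a union bound, every nonexceptional vertex has at least $\gamma n/2$ absorbers among the kept paths.

\subsubsection*{Step 2: Covering the exceptional vertices}
By Lemmas~\ref{lem:comp} and~\ref{lem:link}, finitely many vertices of $R_1$ prolong $P$ at both ends to an $A_0$-path $P^+$. Take a further $A_0$-clique $\bu$ in $R_1$. Apply Proposition~\ref{prop:exc}, with the progression $R_3$, to the set of exceptional vertices not used so far.

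\subsubsection*{Step 3: Forming one path}
Use Lemma~\ref{lem:link} in $R_4$ to join $P^+$, the paths from Step~1, the paths from Proposition~\ref{prop:exc}, and $\bu$, in this order. We need at most $\beta n/(5\ell)+1$ connections. The vertices of $R_4$ to be avoided are exceptional or lie on earlier connections, so there are fewer than $\beta n$ of them. We obtain an $A_0$-path $Q$ which contains all exceptional vertices. Its other vertices lie in $V(P)\cup R_1\cup\dots\cup R_4$.

\subsubsection*{Step 4: Constructing an almost spanning cycle}
Take $A'\supseteq A_0$ from Proposition~\ref{prop:bulk}, with $\gamma/4$ in place of $\gamma$. Choose a progression $R^*\subseteq R_5$ of density less than $\gamma/4$. Deleting all edges at exceptional vertices gives the random graph of $W_M$. Apply Lemma~\ref{lem:link} to this graph, $A'$ and $R^*$, and let $\ell',\beta'$ be its constants. Fix an integer $m\ge\max\{2,2\ell'/\beta'\}$.

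Proposition~\ref{prop:bulk} applies to $U:=[n]\setminus(V(Q)\cup R^*)$ with $R:=V(P)\cup R_1\cup\dots\cup R_5$. It gives at most $n/m$ disjoint $A'$-paths. Join these and $Q$ into a $k$-cycle through nonexceptional vertices of $R^*$, none of which has been used. This is possible since the connections need at most $\ell'(n/m+1)\le\beta'n$ vertices.

\subsubsection*{Step 5: Completing the cycle}
The cycle misses at most $\gamma n/4$ vertices of $U$ and at most $\gamma n/4$ vertices of $R^*$. None of them is exceptional. Greedily assign distinct absorbers from Step~1 to them, and insert each vertex into its absorber. The result is a Hamilton $k$-cycle with $P$ as a segment. \qed

\section{Hamilton cycles and block models}\label{sec:special}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Assume \ref{H1}--\ref{H3}. If $D\subseteq K$ is closed, then for almost every $y$ the pairs $(x,y)$ and $(y,z)$ of $K$ lie almost all inside $D$ or almost all outside it. The graphon vanishes between these two kinds of points. So by~\ref{H1}, $K$ is a component.

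Suppose that $g$ is a peninsula. Then $\int_0^\infty\bigl(\mu(g\ge t)-\mu(g\le-t)\bigr)\,dt\le0$ and $g^-\ne0$. So for some $t>0$ the measure $\mu(g\le-t)$ is positive and at least $\mu(g\ge t)$. The function equal to $0$ on $\{g\le-t\}$, to $1$ on $\{g\ge t\}$ and to $\frac12$ elsewhere contradicts~\ref{H3}. Thus~\ref{II} holds.

Almost all pairs $x,y$ are joined by a positive density of paths of some length at least $2$. If~\ref{I} fails, the parity of this length is determined by $x$ and $y$. Fix a typical $x$ and put $g(y)=\pm1$ according to the parity. Then $g(y)+g(z)=0$ on $K$, so $g$ or $-g$ is a peninsula. Thus~\ref{I} holds.

We next bound $\tau_{A,2}$. Choose $\alpha_0$ with $\mu(\deg\le4\alpha)\le\alpha/2$ for all $\alpha\le\alpha_0$. Since anchors exhaust $K$, there are an anchor $A$, a set $S$ of measure at least $1-\alpha_0/2$, and $c\in(0,\alpha_0/2)$ with the following property. A vertex with type in $S$ forms an $A$-clique with a new vertex, in either prescribed order, with probability at least $c$.

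Let $d:=\deg(x)>0$, let $B$ be a large constant, and let $m$ be a power of two in $[B/d,2B/d)$. In $G_m^x$ grow two paths from $0$, one on odd and one on even vertices. Step $i=0,1,\dots$ uses the $m/2^{i+2}$ candidates in $(m/2^{i+1},m/2^i]$.

While the type of the current end has degree at most $\alpha_0$, move to a neighbour whose type has more than four times that degree. Each candidate is suitable with probability at least $4^id/2$, so step $i$ fails with probability at most $\exp(-2^iB/8)$. Then move to a neighbour with type in $S$, and finally complete an $A$-clique. These two steps have $i\le\log_4(1/d)+2$, and so at least $B/16$ candidates. Each fails with probability at most $e^{-cB/16}$. For large $B$ we obtain $\tau_{A,2}\le2B/\deg$, so~\ref{H2} gives~\ref{T3}.

If $\int1/\deg<\infty$, then~\ref{H2} holds, and the same bound gives~\ref{T1}. Conversely, let $G_n$ be eventually Hamiltonian. Then~\ref{H1} and~\ref{H3} hold by Theorem~\ref{thm:GHP}. The argument of Section~\ref{sec:nec2}, with $K$ in place of $A$, shows that $\tau_K\ge1/(2\deg)$ is integrable.
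\end{proof}

For Theorem~\ref{thm:step} we use two classical results. The Hajnal--Szemerédi theorem~\cite{HS} splits a graph of maximum degree at most $\Delta$ into $\Delta+1$ independent sets whose sizes differ by at most one. The blow-up lemma~\cite{KSS97} concerns a graph of bounded degree which embeds in a complete blow-up of a fixed graph. It still embeds when the complete pairs are replaced by $(\eps,d)$-super-regular pairs, where $d>0$ is fixed and $\eps$ is small enough.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Each box $S_{i_1}\times\dots\times S_{i_r}\subseteq K$ is an anchor, so components are unions of boxes. Let $F$ be the union of the cones of the aperiodic components. Let $\mathbf N\in\mathbb Z^q$ count the vertices of $G_n$ in each part. Then $(\mathbf N-n\bmu)/\sqrt n$ converges to a Gaussian with full support on the hyperplane $\sum_iz_i=0$.

If $n\equiv1\pmod r$, a Hamilton $k$-cycle lies in an aperiodic component, and summing its windows gives $\mathbf N\in F$. Near $\bmu$, the set $F$ agrees with $\bmu+F_0$, where $F_0$ is the union of the tangent cones at $\bmu$. The set $F_0$ is closed, and invariant under positive scaling and under adding real multiples of $\bmu$. If $\bmu$ is not interior to $F$, then the complement of $F_0$ meets the hyperplane in a nonempty relatively open set. So $\Prob[\mathbf N\notin F]$ stays bounded away from $0$.

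Now let $\bmu$ be interior to $F$. The full-dimensional cones already cover a neighbourhood of $\bmu$. A.a.s.\ $\mathbf N$ lies in one of them, at distance at least $n^{1/3}$ from all its facet hyperplanes. Let $\cC$ be the set of index tuples of the corresponding component, and put $b:=r|\cC|$. Every index occurs in $\cC$. So Lemma~\ref{lem:lattice} gives tours $T_i,T_i'$ through a fixed tuple such that the vector of $T_i'$ exceeds that of $T_i$ by $e_i$. Let $T_0$ be a tour through all members of $\cC$.

Subtract from $\mathbf N$ the vector of $T_0$ and $b$ times the vector of each $T_i$. The result is still in the cone, so it equals $\sum_{B\in\cC}y_Be_B$, where $y_B\ge0$ and $e_B$ is the vector of $B$. The vector $z:=\sum_B(y_B-\lfloor y_B\rfloor)e_B$ has integer entries in $[0,b]$. Splice $T_0$ with $\lfloor y_B\rfloor$ copies of each $B$, with $b-z_i$ copies of each $T_i$, and with $z_i$ copies of each $T_i'$. We get a tour with vector exactly $\mathbf N$.

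This tour partitions an abstract $k$-cycle on $n$ vertices into classes of sizes $\mathbf N$, with all edges in blocks where $W>0$. Split each class into $2k+1$ almost equal independent sets, and split the parts of $G_n$ correspondingly before exposing the edges. All these sets have linear size, so the relevant pairs are a.a.s.\ super-regular. The blow-up lemma completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:constr}

We need many blown-up cycles on one space which create no accidental triangles. We obtain them from a digit construction of the kind used by Ruzsa and Szemerédi~\cite{RS}.

Fix a prime $p>3k$, and let $\Gamma$ be the $p$-adic integers with Haar measure. A \emph{word} of length $l$ is a $0$--$1$ string $d_0\dots d_{l-1}$ with $d_0=1$, also read as the integer $d=\sum_id_ip^i$. Let $E_d$ be the set of pairs $xy$ in $\Gamma$ with $y-x\equiv id\pmod{p^l}$ for some $i\in[k]$. It is the blow-up of a $k$-cycle on the residue classes $0,d,2d,\dots,(p^l-1)d$.

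\begin{lem}\label{lem:words}
For a prefix-free family of words, the sets $E_d$ are disjoint, and every triangle in their union lies in one of them.
\end{lem}
\begin{proof}
Orient each edge from $x$ to $y$ as above. The orientation and $i$ are determined modulo $p$. As $p>3k$, no triangle is cyclically oriented. So a triangle gives $id+i'd'\equiv(i+i')d''\pmod{p^l}$ with $i,i'\in[k]$, where $l$ is the least length of the three words. There are no carries in base $p$, so the equation holds digit by digit. This forces the first $l$ digits of the three words to agree, and hence the words are equal. Disjointness follows in the same way from $id\equiv id'$.
\end{proof}

\subsection{Optimality of the tail condition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{sharpa}]
Put $D:=2p^4$. Let $\kappa$ be a large constant and let $j_0$ be large in terms of $\kappa$. For each $j\ge j_0$ we build $2^j$ \emph{branches} of \emph{rank} $j$, each with $2^j$ words of length $4j$ of its own. Since $\sum_j4^j2^{1-4j}<1$, Kraft's inequality lets us choose all the words prefix-free.

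The space $\Omega$ is the disjoint union of $\Gamma$, scaled to mass $1/(10r)$, the private sets defined below, and a set $Y$ carrying the remaining mass. A branch $b$ of rank $j$ is a sequence of sets $S_{-r},\dots,S_\lambda$, consisting in order of:
\begin{itemize}
\item $r$ copies of $Y$, followed by $p$ new \emph{private} sets of mass $p^{-4j}$ each;
\item for each word $d$ of $b$, the \emph{lap} of residue classes $0,d,\dots,(p^{4j}-1)d$ modulo $p^{4j}$, followed by $p$ new private sets of mass $p^{-4j}$ each;
\item one last private set $Z_b=S_\lambda$, of mass $z_j:=\kappa/(j(2D)^j)$.
\end{itemize}
Thus $D^j\le\lambda\le2D^j$. For $0\le a<p$, let the \emph{layer} $T_a$ be the union, over all branches, of the sets $S_t$ with $0\le t<\lambda$ and $t\equiv a\pmod p$. The layers are disjoint, since $x\in\Gamma$ lies in layer $x\bmod p$. Split $Y$ into equal parts $Y_0,\dots,Y_{p-1}$. As $j_0$ is large, $k\mu(T_a)<\mu(Y_a)$.

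Let $W$ be the symmetric $0$--$1$ function which equals $1$ on $Y^2$, on each $T_a\times Y_a$, and on each $S_t\times S_{t'}$ with $0<|t-t'|\le k$ in a branch. The set $A:=Y^r$ is an anchor, and its component $C$ is aperiodic.

\emph{The tail.} The function $\tau_A$ is bounded on $Y$ and on the layers. Fix a branch $b$ of rank $j$. Let $L_t$ be the list of the positions $t,\dots,t+k$, ordered by their residues modulo $r$. Consecutive lists differ in one entry. So every window of
\[
L_{-r}L_{-r+1}\cdots L_{\lambda-k}\cdots L_{-r+1}L_{-r}
\]
consists of $r$ consecutive positions. Position $\lambda$ occurs once, and every other position at most $2r$ times. Hence a sample contains an $A$-path through a given vertex of $Z_b$ as soon as it has $2r2^j$ points in each residue class modulo $p^{4j}$, $2r$ points in each other private set of $b$, and $2r^2$ points in $Y$. A sample of size $100r^2D^j$ fails this with probability $O(D^je^{-2^j})$, which is less than $\frac12$. So $\tau_A\le100r^2D^j$ on $Z_b$. The sets $Z_b$ of rank $j$ have total mass $\kappa/(jD^j)$, whence $\mu(\tau_A>m)=O(1/(m\log m))$.

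\emph{There is no peninsula.} We build a measure on $C$ whose $r$ marginals sum to $\mu$. For each branch, put mass $z_j$ uniformly on the box given by $L_{\lambda-k}$. This accounts for all of $Z_b$, and for less than half of each of the preceding $k$ private sets. Account for the rest of $T_a$ by a product measure on $T_a\times Y_a^k$ which is uniform in the last $k$ coordinates. A positive constant density remains on $Y_a$, and we account for it uniformly on $Y_a^r$. If $g\in L^2$ is a cover with $\int g\le0$, then $\sum_ig(x_i)=0$ almost everywhere on all these products. So $g$ vanishes on $Y$, then on the layers, and then on each $Z_b$.

\emph{A Hamilton $k$-cycle must traverse every occupied branch.} Give an edge between $S_t$ and $S_{t'}$ in branch $b$, where $0\le t<t'\le t+k$, the \emph{label} $(b,t)$. Every edge avoiding $Y$ has exactly one label. Inside $\Gamma$ this follows from Lemma~\ref{lem:words}. Otherwise a private end determines the branch and its own position, and the position of an end in $\Gamma$ is then determined by its layer.

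In a triangle avoiding $Y$, all labels have the same branch, and their positions differ by at most $2k$. This follows from Lemma~\ref{lem:words} if no vertex is private, and it is immediate if two are. If exactly one is private, the other two occupy positions within distance $k$ of it. These positions lie in one lap, because laps are separated by $p>2k$ private sets, and they give the label of the third edge.

Moreover, a labelled edge forms a triangle with a vertex of $Y$ only if its position is less than $k$. Indeed, $Z_b$ has no neighbours in $Y$, and the ends of any other labelled edge lie in different layers.

Call $b$ \emph{occupied} if $G_n$ has a vertex $v_1$ with type in $Z_b$. Suppose that $v_1v_2\dots v_n$ is a Hamilton $k$-cycle; a.a.s.\ it must meet $Y$. As $k\ge2$, the edges $v_iv_{i+1}$ and $v_{i+1}v_{i+2}$ lie in a triangle. So, before the cycle reaches $Y$, their labels stay in $b$ and descend from at least $\lambda-k$ to below $k$ in steps of at most $2k$. Thus at least $D^j/(4k)$ of these $n$ edges have a label in $b$. Writing $\Sigma$ for the sum of $D^{\operatorname{rank}(b)}$ over the occupied branches of rank between $\log_{2D}n$ and $\log_Dn$, we conclude that $\Sigma\le4kn$.

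\emph{Too many branches are occupied.} In this range of ranks $nz_j\le\kappa/j\le1$, so a branch is occupied with probability between $nz_j/2$ and $nz_j$. These events are pairwise negatively correlated. Therefore
\[
\mathbf E\Sigma\ge\frac{\kappa n}2\sum_j\frac1j=\Bigl(\frac\kappa2\ln\frac{\ln 2D}{\ln D}+o(1)\Bigr)n,
\qquad
\mathbf{Var}\,\Sigma\le\kappa n\sum_j\frac{D^j}j=O\Bigl(\frac{n^2}{\log n}\Bigr).
\]
For large $\kappa$, Chebyshev's inequality gives $\Sigma>4kn$ a.a.s. So a.a.s.\ there is no Hamilton $k$-cycle.
\end{proof}

\subsection{Cycles which change their component}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{sharpb}]
The words $1+p^j$ of length $j+1$, for $j\ge1$, are prefix-free. Let $W_j$ be the graphon on $\Gamma$ given by the corresponding edge set. The boxes of $r$ consecutive classes together form an anchor $A$ with $\tau_A$ bounded. Its component is aperiodic, as $p^{j+1}$ is coprime to $r$. By averaging, a cover $g\in L^2$ with $\int g\le0$ has sum zero on each of these boxes. So it is constant on each class and has period $r$ along the cycle, which makes it zero.

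By Theorem~\ref{thm:main}\ref{strong} there are $n_1<n_2<\cdots$ such that, with probability at least $1-2^{-j}$, the random graph of $W_j$ has a Hamilton $k$-cycle for all $n\ge n_j$. Put $t_j:=2^{-j}/n_{j+1}$. On $\Gamma\times[0,1]$, join $(x,u)$ and $(y,u')$ if for some $j$ we have $W_j(x,y)=1$ and $u,u'>t_j$.

With probability at least $1-2^{-j}$, the first $n_{j+1}$ vertices all have second coordinate above $t_j$. By the Borel--Cantelli lemma, $G_n$ eventually has a Hamilton $k$-cycle. On the other hand, consecutive windows share an edge, since $k\ge2$. By Lemma~\ref{lem:words}, each component therefore uses a single $W_j$, and so it avoids $\Gamma\times[0,t_j]$.
\end{proof}

\section{Concluding remarks}

\subsection{Cycles without a prescribed path}

Suppose that $K\cap S^r\subseteq A$ for some set $S$ with $\mu(S)>k/r$. Then eventually every Hamilton $k$-cycle of $G_n$ has linearly many windows which are $A$-cliques, so its existence implies $\cE_n$. For such graphons the necessary conditions of Theorem~\ref{thm:main} hold with no prescribed path. In particular, $G_n$ eventually has a Hamilton $k$-cycle if and only if \ref{I}, \ref{II} and \ref{T1} hold.

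This applies to every graphon which is positive almost everywhere. Indeed, let $S$ consist of the points $x$ with $\mu(W(x,\cdot)<\theta)\le1/(10r)$. For small $\theta$ it has measure close to $1$, and choosing the types of a connecting path one at a time in $S$ shows that $S^r$ is an anchor.

\subsection{What remains open}

For $k\ge2$ and an arbitrary graphon, we have not given a necessary and sufficient condition for $\G(n,W)$ to contain a Hamilton $k$-cycle a.a.s. Theorem~\ref{thm:sharp} identifies two effects which such a condition must capture. Many vertices can compete for long paths to the anchor, and the component which carries the cycle can change with $n$.

\end{document}
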